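\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{A short proof of global existence of radial solutions for semilinear hyperbolic systems in 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Yin and Zhou: a rotationally invariant semilinear hyperbolic system in 3D satisfying the one-dimensional null condition has a unique global radial solution for small $\dot W^{2,1}(\R^3)$ data. Zero and multiple eigenvalues are allowed. One first-order operator turns the linear radial system into transport equations, and Huygens' principle gives an $L^1$ space-time estimate. With these two facts, the bilinear estimate follows from three pointwise inequalities. We also obtain a uniform weighted BV bound.
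\end{abstract}

\section{Introduction and Main Result}

The subject of this paper is the Cauchy problem
\begin{gather}
\partial_tu+\sum_{i=1}^3A_i\partial_iu=Q(u,u),\qquad t>0,\ x\in\R^3,\label{sys}\\
t=0:\quad u=u_0(x).\label{data}
\end{gather}
Here $u=(\rho_1,\dots,\rho_l,v_1,\dots,v_m)$ consists of $l$ scalars and $m$ vectors in $\R^3$, the matrices $A_i$ are constant, and $Q$ is a bilinear map, which we may take to be symmetric. The system is hyperbolic, so $A_1$ has real eigenvalues and a basis of eigenvectors. We use the three assumptions of Yin and Zhou \cite{YZ}.

\medskip
[H1]: The system and the data are invariant under rotations. That is, with $A(\xi)=\sum\xi_iA_i$ and $R_O(\rho,v)=(\rho,Ov_1,\dots,Ov_m)$, we have for every $O\in SO(3)$
\[
A(O\xi)R_O=R_OA(\xi),\quad Q(R_Oz,R_Oz)=R_OQ(z,z),\quad u_0(Ox)=R_Ou_0(x).
\]

[H2]: The null condition holds in one dimension. That is, the small plane waves $u(x^1-\lambda t)$ which solve $\partial_tu+A_1\partial_1u=0$ also solve $\partial_tu+A_1\partial_1u=Q(u,u)$. As in \cite[Section 3]{YZ}, $\lambda$ runs over all eigenvalues, including zero.

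\medskip
[H3]: $\|u_0\|_{\dot W^{2,1}(\R^3)}=\|\nabla^2u_0\|_{L^1(\R^3)}\le\varepsilon$ for a small $\varepsilon>0$. As usual, $\dot W^{2,1}(\R^3)\subset L^3(\R^3)$ is the completion of $C_c^\infty(\R^3)$ in this norm.

\medskip
We call $u$ \emph{radial}, with \emph{profile} $U=(\rho,w)\in\R^{l+m}$, if
\[
\rho_k=\rho_k(t,r),\qquad v_p=\frac xr\,w_p(t,r),\qquad r=|x|.
\]
Put $J=\diag(I_l,-I_m)$. The following lemma, proved in section 2, contains the algebra that we need.

\begin{lem}\label{lem:red}
Assume {\upshape[H1]} and {\upshape[H2]}. Then $u_0$ is radial. If $u$ is radial with profile $U$, then for $x\ne0$ the two sides of \eqref{sys} are radial with profiles $\cL U$ and $q(U,U)$, where $q$ is symmetric bilinear and
\begin{equation}\label{L}
\cL=\partial_t+M\partial_r+\frac1rM(I-J),\qquad M=\begin{pmatrix}0&B_1\\B_2&0\end{pmatrix}.
\end{equation}
The constant matrix $M$ is diagonalizable over $\R$, and its spectral projections $P_\lambda$ satisfy
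\begin{equation}\label{null}
P_\lambda J=JP_{-\lambda},\qquad q(P_\lambda\,\cdot\,,P_\lambda\,\cdot\,)=0.
\end{equation}
\end{lem}

The problem is invariant under $u\mapsto\sigma u(\sigma t,\sigma x)$, and we work with norms that respect this scaling. Let $L_0=t\partial_t+r\partial_r$, $\R_+=(0,\infty)$ and $\Omega_T=(0,T)\times\R_+$, where $0<T\le\infty$. Define Banach spaces $X$ and $Y_T$ by
\[
\|f\|_X=\sum_{j=0}^2\|(r\partial_r)^jf\|_{L^1(\R_+)},\qquad
\|F\|_{Y_T}=\sum_{j,\alpha=0,1}\|(r\partial_r)^jL_0^\alpha F\|_{L^1(\Omega_T)},
\]
with the measures $dr$ and $dr\,dt$. A \emph{solution} on $[0,T)$ is a function $u\in C([0,T);L^2_{loc}(\R^3))$ which satisfies \eqref{data}, and satisfies \eqref{sys} in the sense of distributions. Constants $C$ depend only on the system, and never on $T$.

We can now state the theorem of Yin and Zhou \cite[Theorem 1.1]{YZ}.

\begin{thm}\label{thm:main}
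Assume {\upshape[H1--H3]}, with $\varepsilon$ small in terms of $A_i$ and $Q$. Then \eqref{sys} \eqref{data} has a global radial solution with $\|q(U,U)\|_{Y_\infty}\le C\varepsilon^2$. On each interval $[0,T)$ it is the only radial solution with $q(U,U)\in Y_T$. For all $t\ge0$,
\begin{equation}\label{BV}
\|\partial_t(rw)\|_{L^1(\R_+)}+\sum_{\alpha=0,1}\Big[\|L_0^\alpha\partial_t(r\rho)\|_{L^1(\R_+)}+\|L_0^\alpha\partial_r(rU)\|_{L^1(\R_+)}\Big]\le C\varepsilon.
\end{equation}
\end{thm}

\begin{rem}
No uniqueness class is named in \cite{YZ}. The iteration there is based on the $L^1(\Omega_T)$ norms of $L_0^\alpha q$, $L_0^\alpha r\partial_rq$ and $L_0^\alpha r\partial_tq$. Our class asks only that the first two be finite, with no smallness. The estimate \eqref{BV} contains every term of the weighted BV bound stated in the introduction of \cite{YZ} except $L_0\partial_t(rw)$. The norm of that term can be infinite even when $Q=0$; see Remark \ref{rem:ex}.
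\end{rem}

Theorem \ref{thm:main} rests on a bilinear estimate, which it is enough to prove for smooth functions.

\begin{defi}
A {\upshape smooth wave} is a function $U\in C^\infty([0,\infty)\times\R)$ with $U(t,-r)=JU(t,r)$ whose data $f=U(0,\cdot)$ and source $F=\cL U$, restricted to $r>0$, belong to $C_c^\infty(\R_+)$ and $C_c^\infty(\Omega_\infty)$.
\end{defi}

Since $\cL L_0=(L_0+1)\cL$, the function $L_0U$ is again a smooth wave, with data $rf'$ and source $(L_0+1)F$. For fixed $T$ we set
\begin{gather*}
N_0(U)=\sum_{j=0,1}\Big[\|(r\partial_r)^jf\|_{L^1(\R_+)}+\|(r\partial_r)^jF\|_{L^1(\Omega_T)}\Big],\\
N_1(U)=N_0(U)+N_0(L_0U)\le C\big(\|f\|_X+\|F\|_{Y_T}\big).
\end{gather*}

\begin{thm}\label{thm:bil}
For any two smooth waves $U$ and $V$,
\begin{equation}\label{bil}
\|q(U,V)\|_{L^1(\Omega_T)}+\|r\partial_r[q(U,V)]\|_{L^1(\Omega_T)}\le CN_0(U)N_1(V).
\end{equation}
\end{thm}

The model for \eqref{bil} is the elementary identity
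\begin{equation}\label{1d}
\iint_{\R^2}g(r-\lambda t)\,h(r-\mu t)\,dr\,dt=\frac{\|g\|_{L^1(\R)}\|h\|_{L^1(\R)}}{|\lambda-\mu|},\qquad g,h\ge0,\quad\lambda\ne\mu.
\end{equation}
Tartar \cite{T} based his one-dimensional global existence theorem for small $L^1$ data on it; see also Bianchini and Staffilani \cite{BS}.

To our knowledge, the only earlier proof in three dimensions is that of \cite{YZ}. It passes to second-order wave equations and multiplies out their solution formulas. The first of the three resulting products is split into twelve integrals, and further arguments treat opposite eigenvalues and zero eigenvalues. Here the solution formula is used only in linear estimates. The main one says that $P_\lambda U/(t+r)$ is integrable in space-time if $\lambda\ne0$. Thus the singular term in \eqref{L} becomes an integrable source in the transport equation for $\frac r{t+r}P_\lambda U$, and \eqref{1d} applies directly. Opposite eigenvalues need no separate treatment, a zero eigenvalue takes two lines, and $r\partial_tq$ never appears.

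Several ingredients come from earlier work. We take from \cite{YZ} the use of $L^1$ norms with one power of $L_0$, the unequal roles of the two factors in \eqref{bil}, and the use of $1/t$ decay near $r=0$. The iteration on the source follows Tartar's scheme. The operator $\cD$ of section 3 combines the classical reductions of the radial wave equations in dimensions three and five to the line \cite[Section 2.4]{E}; for related $L^p$ energies, see Duyckaerts and Yang \cite{DY}. Lemma \ref{lem:st} is an $L^1$ relative of the weighted $L^2$ estimate of Keel, Smith and Sogge \cite{KSS}. Gaining the weight $|r-\lambda t|$ from $L_0$ is an idea of Klainerman and Sideris \cite{KS}.

For smooth decaying data, global existence for 3D wave equations under the null condition is due to Klainerman \cite{K} and Christodoulou \cite{C}, and multiple speeds were treated by Sideris and Tu \cite{ST}. Zhang and Zhou \cite{ZZ} recently gave a proof for wave equations which uses no time decay, at higher regularity than [H3]. Rauch \cite{R} showed that unweighted BV estimates fail for most systems in more than one dimension.

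In section 2 we prove Lemma \ref{lem:red}. Section 3 contains the linear estimates, and section 4 the proof of Theorem \ref{thm:bil}. In section 5 we carry out the iteration and prove Theorem \ref{thm:main}. No result of \cite{YZ} is used.

\section{Rotational Invariance and Null Condition}

{\bf Proof of Lemma \ref{lem:red}.}
Identify $(\rho,w)\in\R^{l+m}$ with $(\rho,w_1e_1,\dots,w_me_1)$. These vectors form the subspace $E$ fixed by all rotations about $e_1$. Hence a function is radial exactly when $u(Ox)=R_Ou(x)$ for all $O$, and its profile is then $u(re_1)\in E$. By [H1], $u_0$ is radial, and both sides of \eqref{sys} are radial whenever $u$ is.

Also by [H1], $A_1$ and $Q$ preserve $E$. Let $M$ and $q$ be their restrictions. Then $M$ is diagonalizable over $\R$ because $A_1$ is. The half-turn about $e_3$ sends $e_1$ to $-e_1$ and acts on $E$ as $J$, so $MJ=-JM$. This gives the block form of $M$ and the first identity in \eqref{null}.

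At $x=re_1$ we have $A_1\partial_1u=M\partial_rU$. For $j=2,3$, choose $O$ with $Oe_1=e_j$. At the same point $\partial_ju=r^{-1}R_O(0,w)$, so
\[
A_j\partial_ju=\frac1rR_OA_1(0,w)=\frac1r(B_1w,0)=\frac1{2r}M(I-J)U.
\]
Summing gives \eqref{L}.

Finally, let $Mz=\lambda z$. Applying [H2] to $h(x^1-\lambda t)z$, with $h$ a small scalar bump function, gives $q(z,z)=0$. Polarization on the eigenspace yields the second identity in \eqref{null}. \hfill$\Box$

\section{Linear Estimate}

We write $U_\lambda=P_\lambda U$, and likewise for other functions. If $0$ is not an eigenvalue, put $P_0=0$. Data and sources are extended to $r<0$ by the parity rule $f(-r)=Jf(r)$. Define
\[
K=\diag(I_l,2I_m),\qquad \cD=r\partial_r+K,\qquad H(\theta)=\diag(I_l,\theta I_m).
\]
Both $K$ and $H(\theta)$ are linear combinations of $I$ and $J$.

\begin{lem}\label{lem:rep}
Each pair $f\in C_c^\infty(\R_+)$, $F\in C_c^\infty(\Omega_\infty)$ determines exactly one smooth wave $U$. With $\phi=\cD U$, we have
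\begin{gather}
(\partial_t+\lambda\partial_r)\phi_\lambda=P_\lambda\cD F,\qquad\phi_\lambda(0,\cdot)=P_\lambda\cD f,\label{tr}\\
U(t,r)=\int_0^1H(\theta)\phi(t,\theta r)\,d\theta,\label{inv}\\
U_\lambda(t,r)=P_\lambda\int_{-1}^1H(\theta)\phi_\lambda(t,\theta r)\,d\theta\qquad(\lambda\ne0).\label{av}
\end{gather}
\end{lem}

\begin{proof}
The two identities
\[
(r\partial_r+1)\Big(w_r+\frac2rw\Big)=\partial_r(rw_r+2w),\qquad(r\partial_r+2)\rho_r=\partial_r(r\rho_r+\rho)
\]
say that $\cD\cL=(\partial_t+M\partial_r)\cD$. Next, $\partial_\theta[\theta H(\theta)U(\theta r)]=H(\theta)(\cD U)(\theta r)$. So the integral operator in \eqref{inv}, which commutes with $\cD$, is the inverse of $\cD$ on smooth functions. Both operators preserve the parity rule. Under this rule $w$ is odd, so $\cL U$ is smooth across $r=0$. The problem $\cL U=F$, $U(0,\cdot)=f$ is therefore equivalent to \eqref{tr}. The latter has a unique smooth solution, and it obeys the parity rule because $MJ=-JM$.

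For $\lambda\ne0$, the first identity in \eqref{null} and the parity rule give
\[
P_\lambda H(\theta)\phi=P_\lambda H(\theta)(\phi_\lambda+\phi_{-\lambda}),\qquad
H(\theta)\phi_{-\lambda}(t,\theta r)=H(-\theta)\phi_\lambda(t,-\theta r).
\]
Thus \eqref{av} follows from \eqref{inv}.
\end{proof}

In the rest of this section, $U$ is a smooth wave, $\phi=\cD U$ and $0\le t<T$.

\begin{lem}\label{lem:st}
If $\lambda\ne0$, then
\begin{equation}\label{st}
\iint_{\Omega_T}\frac{|U_\lambda|}{t+r}\,dr\,dt\le CN_0(U).
\end{equation}
\end{lem}

\begin{proof}
The weight decreases in $t$, so by Duhamel's principle we may take $F=0$ and $T=\infty$. A smooth dyadic partition of unity splits $f$ into pieces supported in intervals $[2^k,2^{k+2}]$, and the norms $N_0$ of the corresponding waves have sum at most $CN_0(U)$. Both sides of \eqref{st} are invariant under $U\mapsto\sigma U(\sigma t,\sigma r)$. Hence we may assume that $f$ is supported in $1\le|r|\le4$.

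Put $a=P_\lambda\cD f$, so that $\|a\|_{L^1(\R)}\le CN_0(U)$. By \eqref{tr} and \eqref{av},
\begin{equation}\label{free}
U_\lambda(t,r)=\frac1rP_\lambda\int_{|y+\lambda t|\le r}H\Big(\frac{y+\lambda t}r\Big)a(y)\,dy.
\end{equation}
The first $l$ components of $f$ are even and the last $m$ are odd. Integrating by parts, we find
\[
\int_\R y^ka(y)\,dy=P_\lambda\big(K-(k+1)I\big)\int_\R y^kf(y)\,dy=0,\qquad k=0,1.
\]
If $r>|\lambda|t+4$, the interval in \eqref{free} contains the support of $a$, and the integral vanishes because $H$ is affine. If $r<|\lambda|t-4$, the interval misses the support. So $U_\lambda$ vanishes on $\Omega_\infty$ outside the strip $\Sigma=\{(t,r)\in\Omega_\infty:|r-|\lambda|t|\le4\}$, which is Huygens' principle. Since $1/r\le2/(r+|y+\lambda t|)$ in \eqref{free},
\[
\iint_{\Omega_\infty}\frac{|U_\lambda|}{t+r}\,dr\,dt\le C\int_{1\le|y|\le4}|a(y)|\iint_\Sigma\frac{dr\,dt}{(t+r)(r+|y+\lambda t|)}\,dy.
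\]

It remains to bound the inner integral uniformly in $y$. For $|\lambda|t\ge8$, the integrand is at most $Ct^{-2}$ and $r$ ranges over an interval of length $8$. The rest of $\Sigma$ is bounded. Since $|y|\ge1$, the sum of the two factors in the denominator is bounded below, so the integrand is at most $C(t+r)^{-1}+C(r+|y+\lambda t|)^{-1}$. Both terms are integrable on bounded subsets of $\Omega_\infty$, uniformly in $y$.
\end{proof}

\begin{lem}\label{lem:env}
There is a function $g\ge0$ with $\|g\|_{L^1(\R)}\le CN_0(U)$ such that, for every eigenvalue $\lambda$,
\begin{gather}
|\phi_\lambda|\le g(r-\lambda t)\qquad(r\in\R),\label{e1}\\
\frac r{t+r}|U_\lambda|\le g(r-\lambda t),\qquad|P_0U|\le g(r)\qquad(r>0).\label{e2}
\end{gather}
Moreover, for $r>0$,
\begin{equation}\label{e3}
r|U|\le CN_0(U),\qquad\int_0^T\big(|U_\lambda|+|\phi_\lambda|\big)\,dt\le CN_0(U)\quad(\lambda\ne0).
\end{equation}
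\end{lem}

\begin{proof}
If $(\partial_t+\lambda\partial_r)Z=G$ on $(0,T)\times\R$, then $|Z(t,r)|\le g_Z(r-\lambda t)$, where
\[
g_Z(y)=|Z(0,y)|+\int_0^T|G(s,y+\lambda s)|\,ds,\qquad\|g_Z\|_{L^1}=\|Z(0,\cdot)\|_{L^1}+\|G\|_{L^1}.
\]
We apply this to $Z=\phi_\lambda$, using \eqref{tr}, and to $Z=P_0U$, for which $\partial_tZ=P_0F$. For $\lambda\ne0$ we also apply it to $Z=\frac r{t+r}U_\lambda$, extended by zero to $r\le0$. This function is locally Lipschitz, since $U$ vanishes near $(0,0)$ by Lemma \ref{lem:rep}. By \eqref{L}, its source for $r>0$ is
\[
G=\frac r{t+r}F_\lambda-\frac\lambda{t+r}(U_\lambda-JU_{-\lambda})+\frac{\lambda t-r}{(t+r)^2}U_\lambda,
\]
and $\|G\|_{L^1}\le CN_0(U)$ by Lemma \ref{lem:st}. The sum $g$ of these finitely many $g_Z$ satisfies \eqref{e1} and \eqref{e2}. Inserting \eqref{e1} into \eqref{inv} and \eqref{av} gives \eqref{e3}.
\end{proof}

\begin{lem}\label{lem:dec}
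If $\lambda\ne0$, then
\begin{equation}\label{dec}
|r-\lambda t|\,|\phi_\lambda|\le CN_1(U)\quad(r\in\R),\qquad(t+r)|U_\lambda|\le CN_1(U)\quad(r>0).
\end{equation}
\end{lem}

\begin{proof}
Let $g$ be the function given by Lemma \ref{lem:env} for the smooth wave $(L_0+1)U$. Since $L_0$ commutes with $\cD$,
\[
|\phi_\lambda(t,r)|=\Big|\int_0^1\partial_\sigma\big[\sigma\phi_\lambda(\sigma t,\sigma r)\big]d\sigma\Big|\le\int_0^1g\big(\sigma(r-\lambda t)\big)\,d\sigma\le\frac{CN_1(U)}{|r-\lambda t|}.
\]
For $0<r\le|\lambda|t/2$, this and \eqref{av} give $t|U_\lambda|\le CN_1(U)$. For $r>|\lambda|t/2$, use the first bound in \eqref{e3}.
\end{proof}

\section{Bilinear Estimate}

{\bf Proof of Theorem \ref{thm:bil}.}
By homogeneity, it suffices to bound the left side of \eqref{bil} by $C$ when $N_0(U)\le1$ and $N_1(V)\le1$. Let $\phi=\cD U$ and $\psi=\cD V$, and let $g$ and $h$ be the functions given by Lemma \ref{lem:env} for $U$ and $V$. We have
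\[
r\partial_r[q(U,V)]=q(\phi,V)+q(U,\psi)-q(KU,V)-q(U,KV).
\]
By \eqref{null}, $q$ vanishes on each eigenspace and $K$ commutes with $P_0$. Hence both integrands in \eqref{bil} are at most
\[
C\sum_{(\lambda,\mu)\ne(0,0)}|U_\lambda||V_\mu|+C\sum_{\lambda\ne\mu}\big(|U_\lambda||\psi_\mu|+|\phi_\lambda||V_\mu|\big).
\]
We integrate each product over $\Omega_T$.

\medskip
{\bf Case 1:} $\lambda\mu\ne0$. For a nonzero eigenvalue $\nu$ we have $|\nu|t\le r+|r-\nu t|$, so
\[
1\le C\frac r{t+r}+C\frac{|r-\nu t|}{t+r}.
\]
Use this with $\nu=\mu$ for the second product and with $\nu=\lambda$ for the third. Then \eqref{e1}, \eqref{e2}, and \eqref{dec} for $V$ give
\begin{align*}
|U_\lambda||V_\mu|&\le C\frac{|U_\lambda|}{t+r},\\
|U_\lambda||\psi_\mu|&\le Cg(r-\lambda t)h(r-\mu t)+C\frac{|U_\lambda|}{t+r},\\
|\phi_\lambda||V_\mu|&\le Cg(r-\lambda t)h(r-\mu t)+Cg(r-\lambda t)\frac{|r-\lambda t|}{(t+r)^2}.
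\end{align*}
The last two lines are needed only for $\lambda\ne\mu$. So \eqref{1d} and \eqref{st} bound the integrals of all terms but the last. For that term put $y=r-\lambda t$. Since $t+|y|\le C(t+r)$, its integral is at most
\[
C\int_\R g(y)\int_0^\infty\frac{|y|}{(t+|y|)^2}\,dt\,dy=C\|g\|_{L^1(\R)}\le C.
\]

{\bf Case 2:} exactly one of $\lambda,\mu$ is zero. The factor with eigenvalue zero is at most $g(r)+h(r)$, by \eqref{e1} and \eqref{e2}. The time integral of the other factor is at most $C$ for each $r$, by \eqref{e3}. So the product has integral at most $C$. \hfill$\Box$

\section{Global Existence}

{\bf Proof of Theorem \ref{thm:main}.}

{\bf Step 1: the data.} Let $f_0$ be the profile of $u_0$. Since $|f_0''|=|\partial_r^2u_0|\le C|\nabla^2u_0|$, we have $\int_0^\infty r^2|f_0''|\,dr\le C\varepsilon$. Also
\[
f_0(r)=\int_r^\infty(s-r)f_0''(s)\,ds.
\]
Indeed, the two sides differ by an affine function, which is zero because the right side tends to zero at infinity and $u_0\in L^3(\R^3)$. Fubini's theorem now gives $\|f_0\|_X\le\delta$, where $\delta=C\varepsilon$.

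\medskip
{\bf Step 2: passage to the limit.} In the variables $(\log t,\log r)$, the fields $r\partial_r$ and $L_0$ have constant coefficients, and $\Omega_T$ is a plane or half-plane with an exponential weight. The usual translation, cut-off and mollification therefore show that $C_c^\infty(\R_+)$ is dense in $X$, and that restrictions of $C_c^\infty(\Omega_\infty)$ functions are dense in $Y_T$. By \eqref{e3}, the linear map $(f,F)\mapsto U$ of Lemma \ref{lem:rep} extends to a map $\cS$ on $X\times Y_T$, with $rU$ converging uniformly on $[0,T)\times\R_+$. The extension is compatible with restriction to smaller $T$.

The radial function whose profile is a smooth wave is locally Lipschitz on $[0,\infty)\times\R^3$. It therefore solves the linear system in $\R^3$, with the radial source of profile $F$, also across $x=0$. Since $|x|^{-1}\in L^2_{loc}(\R^3)$, the limit $\cS(f,F)$ is the profile of a solution of this linear problem in $C([0,T);L^2_{loc}(\R^3))$. There is no other such solution: by Holmgren's theorem \cite[Section 8.6]{H}, a distribution on $(-\infty,T)\times\R^3$ which solves $\partial_tu+\sum A_i\partial_iu=0$ and vanishes for $t<0$ is zero.

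Let $U=\cS(f,F)$ and $V=\cS(\tilde f,\tilde F)$. Since $L_0[q(U,V)]=q(L_0U,V)+q(L_0V,U)$, Theorem \ref{thm:bil} gives, for smooth waves,
\begin{equation}\label{Y}
\|q(U,V)\|_{Y_T}\le C_0\big(\|f\|_X+\|F\|_{Y_T}\big)\big(\|\tilde f\|_X+\|\tilde F\|_{Y_T}\big).
\end{equation}
Along smooth approximations, $q(U_n,V_n)$ is thus Cauchy in $Y_T$, and it converges pointwise to $q(U,V)$. So \eqref{Y} holds in general.

\medskip
{\bf Step 3: existence and uniqueness.} Take $\varepsilon$ so small that $8C_0\delta\le1$, and put $\Phi(F)=q(\cS(f_0,F),\cS(f_0,F))$. For $F,\tilde F$ in the closed ball of radius $\delta$ in $Y_T$, \eqref{Y} gives
\begin{gather}
\|\Phi(F)\|_{Y_T}\le4C_0\delta^2\le\delta/2,\label{ball}\\
\|\Phi(F)-\Phi(\tilde F)\|_{Y_T}=\big\|q\big(\cS(2f_0,F+\tilde F),\cS(0,F-\tilde F)\big)\big\|_{Y_T}\le\tfrac12\|F-\tilde F\|_{Y_T}.\notag
\end{gather}
Hence $\Phi$ has exactly one fixed point in this ball. Let $F$ be the fixed point for $T=\infty$. By Step 2 and Lemma \ref{lem:red}, $U=\cS(f_0,F)$ is the profile of a global solution, and $\|q(U,U)\|_{Y_\infty}\le C\varepsilon^2$.

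Let $\tilde U$ be the profile of any radial solution on $[0,T)$ with $\tilde F=q(\tilde U,\tilde U)\in Y_T$. By Step 2, $\tilde U=\cS(f_0,\tilde F)$, so $\tilde F=\Phi(\tilde F)$ in $Y_\tau$ for every $\tau\le T$. The norm $\|\tilde F\|_{Y_\tau}$ is continuous in $\tau$ and tends to zero as $\tau\to0$. By \eqref{ball} it never equals $\delta$. Thus $\tilde F$ lies in the ball, and $\tilde F=F$, $\tilde U=U$ on $\Omega_T$.

\medskip
{\bf Step 4: the weighted BV bound.} For a smooth wave we have, at each time and with norms on $\R_+$,
\begin{equation}\label{fix}
\|U\|_{L^1}+\sum_{\alpha=0,1}\Big[\|L_0^\alpha\phi\|_{L^1}+\|L_0^\alpha w\|_{L^1}+\|rL_0^\alpha U\|_{L^\infty}\Big]\le CN_1(U).
\end{equation}
For the first term, use \eqref{dec} when $\lambda\ne0$ and $r<t$, and \eqref{e2} otherwise. For the sum, apply to $U$ and $L_0U$ the bounds \eqref{e1}, \eqref{e3} and
\[
\|w\|_{L^1}\le\int_0^1\theta\,\|\phi(t,\theta\,\cdot)\|_{L^1}\,d\theta=\|\phi\|_{L^1},
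\]
which follows from \eqref{inv}. By approximation, \eqref{fix} holds for the solution of Step 3 with $C\varepsilon$ on the right. That solution satisfies
\begin{gather*}
\partial_r(rU)=\phi-(0,w),\qquad\partial_t(rU)=q(U,rU)-M\phi+(0,B_2\rho),\\
L_0[q(U,rU)]=q(U,rU+2rL_0U).
\end{gather*}
These identities and \eqref{fix} give \eqref{BV}. \hfill$\Box$

\begin{rem}\label{rem:ex}
One cannot add $L_0\partial_t(rw)$ to \eqref{BV}. Take the linear system $\rho_t+\operatorname{div}v=0$, $v_t+\nabla\rho=0$, with data $v=0$ and $\rho=-\int_r^\infty s^{-2}k(s)\,ds$. Here $k$ is supported in $[\frac12,\frac32]$, is smooth away from $1$, and satisfies $k(1\pm s)=\pm\eta/|\log s|$ for small $s>0$. Then $k\in W^{1,1}(\R)$, and {\upshape[H1--H3]} hold for small $\eta>0$. The function $L_0\rho$ solves the wave equation with data $(k/r,0)$, so
\[
L_0\rho=\frac{k(t+r)-k(t-r)}{2r},\qquad0<r<t.
\]
At $t=1$ we get $L_0\partial_t(rw)=-r\partial_rL_0\rho\sim\eta/(r|\log r|)$ as $r\to0$, which is not integrable.
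\end{rem}

\end{document}
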